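\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cL}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\id}{\mathrm{id}}
\newcommand{\trcl}{\operatorname{trcl}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\ULST}{\mathsf{ULST}}
\newcommand{\USR}{\mathcal{USR}}
\newcommand{\res}{{\upharpoonright}}

\title{A short proof of the upward reflection theorem\\ for boundedly symbiotic logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galeotti, Khomskii and V\"a\"an\"anen proved that the upward L\"owenheim--Skolem--Tarski number of a finitary logic equals the upward structural reflection number of any $\Pi_1$ predicate boundedly symbiotic with it. We give a short proof that uses no models of set theory, no Skolem functions and no cardinal exponentiation. It also removes the $\Pi_1$ hypothesis. An appendix examines how large the vocabularies in the reflection principle may be.
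\end{abstract}

\section{Introduction}

The main theorem of Galeotti, Khomskii and V\"a\"an\"anen \cite[Theorem 6.3]{GKV} is the following. If a logic $\cL$ with $\Delta_0$-definable syntax and dependence number $\omega$ is boundedly symbiotic with a $\Pi_1$ predicate $R$, then
\[
\ULST_\infty(\cL)=\kappa\quad\Longleftrightarrow\quad\USR(R)=\kappa .
\]
It is the upward analogue of a theorem of Bagaria and V\"a\"an\"anen \cite{BV}. Throughout, we refer to the arXiv version of \cite{GKV}.

\paragraph{Previous work.}
The only proof of the general theorem known to me is the original one; see also \cite[Chapter 6]{Gal}. Later work treats compactness under symbiosis \cite{Os} or computes the $\ULST$ numbers of particular logics \cite{GO,BO}. For example, the number for second-order logic is the least extendible cardinal.

The original proof of the hard direction places the given structure inside some $H_\theta$ with Skolem functions. It axiomatizes the $R$-correct models of a fragment of ZFC, intersects several projective classes, and tracks a doubly exponential size bound. Absoluteness arguments then carry the conclusion from the enlarged model back to $V$. It rests on Lemmas 4.2, 4.8 and 4.9 and Example 4.4 of \cite{GKV}, and on a closure property of bounding functions from \cite{Gal}.

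\paragraph{What is new.}
We dispense with the model of set theory. We take the structure and one witness to its membership in the given class, and close their transitive closure under the operation $u\cup\{v\}$. Two observations then suffice.
\begin{itemize}
\item A map that respects this operation and $\emptyset$ fixes all formulas and commutes with forming tuples. So one unary predicate, the elementary diagram, makes it elementary on the structure.
\item The witness can be checked in $V$ rather than inside a model. So the question of $R$-correctness never arises.
\end{itemize}
Each half of symbiosis is used once. The predicate $R$ can be arbitrary, and $\cL$ need not be closed under any connective. The whole proof is Section~\ref{proof}, and it uses no result of \cite{GKV}.

Some ingredients are borrowed. The plan of enlarging an auxiliary well-founded structure and collapsing it is that of \cite{GKV}. The collapse argument in Step 2 and the counting of isomorphism types in Step 3 also appear there. Gitman and Osinski \cite{GO} use truth predicates for models of set theory to make embeddings elementary, and a related device goes back to Craig and Vaught \cite{CV}.

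\section{Definitions and statement}

We work in ZFC, and classes are definable without parameters. Vocabularies may be many-sorted. A structure includes its vocabulary, and its universe is the disjoint union of its nonempty sorts. Finite and countable vocabularies are coded as subsets of $V_\omega$, so their first-order formulas belong to $V_\omega$. Put $\rho(x)=\max(\aleph_0,|\trcl(x)|)$.

As usual, satisfaction in a logic respects isomorphisms, reducts and renamings. A logic has \emph{dependence number $\omega$} if each sentence uses only finitely many symbols. It has \emph{$\Delta_0$-definable syntax} if each sentence is $\Delta_0$-definable from its vocabulary. The following notions are from \cite[Section 4]{GKV}.

\begin{itemize}
\item A class $\C$ of $\sigma$-structures is a \emph{bounded projection} of a sentence $\theta$, which may have extra symbols and sorts, if $\C$ is the class of $\sigma$-reducts of models of $\theta$, and for each member of $\C$ the sizes of its expansions to models of $\theta$ are bounded.

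\item A non-decreasing function $F$ on the cardinals is \emph{definably bounding} if the class of two-sorted structures $\{(X,Y):|Y|\le F(|X|)\}$ is a bounded projection of a first-order sentence. The identity is an example.

\item A class $\K$ is $\Sigma_1^F(R)$ if $\K=\{x:\exists y\,\psi(x,y)\}$, where $\psi$ is a $\Delta_0$ formula in the language $\{\in,R\}$ and each $x\in\K$ has a witness $y$ with $\rho(y)\le F(\rho(x))$. It is $\Delta_1^F(R)$ if its complement is also $\Sigma_1^F(R)$.
\end{itemize}
The letter $F$ always denotes a definably bounding function. We may assume $F(\nu)\ge\nu$, since adding the disjunct ``every sort injects into $X$'', with new function symbols, replaces $F$ by $\max(F,\id)$.

A logic $\cL$ and a predicate $R$ are \emph{boundedly symbiotic} if:
\begin{itemize}
\item[(S1)] the satisfaction relation of $\cL$ is $\Delta_1^F(R)$ for some $F$;
\item[(S2)] for every $F$, every isomorphism-closed $\Delta_1^F(R)$ class of structures in a finite vocabulary is a bounded projection of an $\cL$-sentence (and hence so is its complement).
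\end{itemize}
The numbers $\ULST_\infty(\cL)$ and $\USR(R)$ are the least cardinals $\kappa$, if any, with the following respective properties.
\begin{itemize}
\item[$(\mathrm L_\kappa)$] Every model of size at least $\kappa$ of an $\cL$-sentence, in any vocabulary, is a substructure of arbitrarily large models of that sentence.
\item[$(\mathrm R_\kappa)$] For every $F$ and every isomorphism-closed $\Sigma_1^F(R)$ class $\K$ of structures in a fixed finite or countable vocabulary, every $\A\in\K$ of size at least $\kappa$ embeds elementarily into arbitrarily large members of $\K$.
\end{itemize}

\begin{theorem}\label{main}
Let $\cL$ have $\Delta_0$-definable syntax and dependence number $\omega$. Let $R$ be a predicate, of any complexity, that is boundedly symbiotic with $\cL$. Then $(\mathrm L_\kappa)$ and $(\mathrm R_\kappa)$ are equivalent for every cardinal $\kappa$. In particular, $\ULST_\infty(\cL)=\kappa$ if and only if $\USR(R)=\kappa$.
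\end{theorem}

\paragraph{The size of vocabularies.}
We have made two conventions explicit. First, finiteness in (S2) is stated in \cite{GKV} for symbiosis but not repeated for bounded symbiosis. Including it only weakens our hypothesis. It is also forced: a sentence with finitely many symbols cannot project onto the class of structures in which $P_0,P_1,\dots$ are all empty.

Second, \cite[Remark 6.2]{GKV} takes the vocabulary in $(\mathrm R_\kappa)$ to be ``$\Sigma_1^F(R)$-definable (e.g., finite)''. The appendix deduces from Theorem~\ref{main} that all such vocabularies of hereditary size below the first measurable cardinal may be admitted. It also shows that with no size restriction the statement is consistently false, relative to large cardinals.

\section{The proof}\label{proof}

Besides the Mostowski collapse and the downward L\"owenheim--Skolem theorem, we use two textbook facts. Neither involves $R$.
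\begin{itemize}
\item First-order syntax and satisfaction are $\Delta_1$ (see \cite{Bar}), and so is well-foundedness.
\item (L\'evy \cite{Levy}) A true $\Sigma_1$ statement about $x$ has a witness $w$ with $\rho(w)\le\rho(x)$.
\end{itemize}

\subsection*{$(\mathrm L_\kappa)$ implies $(\mathrm R_\kappa)$}

Let $\K=\{a:\exists y\,\psi(a,y)\}$ and $F$ be as in $(\mathrm R_\kappa)$. There is a one-sorted first-order sentence $\chi$, in a unary predicate $U$ and finitely many further predicates $\bar P$, such that for infinite sets $U\subseteq M$,
\begin{equation}\tag{$*$}
(M,U)\text{ expands to a model of }\chi\quad\Longleftrightarrow\quad |M|\le F(|U|).
\end{equation}
Indeed, the inequality holds exactly when the sentence defining $F$ has a model whose sorts $X,Y$ are copies of $U,M$. By L\"owenheim--Skolem this model can be taken of size $|M|$. Let $\chi$ say that $\bar P$ codes such a model.

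\medskip\noindent\textbf{Step 1: certificates.}
A \emph{certificate for $a$} is a structure
\[
\M=(M,\in,\emptyset,\oplus,a,y,T,U,\bar P),
\]
with constants $\emptyset,a,y$ and unary predicates $T,U$, such that:
\begin{itemize}
\item[(C1)] $M$ is transitive, $\in$ and $\emptyset$ have their true meaning, and $u\oplus v=u\cup\{v\}$ for all $u,v\in M$;
\item[(C2)] $a$ is a structure, $U$ is the union of $\omega$ and its universe, and $T$ is its first-order elementary diagram $\{\langle\varphi,x_1,\dots,x_n\rangle: a\models\varphi(x_1,\dots,x_n)\}$;
\item[(C3)] $(M,U,\bar P)\models\chi$;
\item[(C4)] $\psi(a,y)$ is true.
\end{itemize}
By (C4), only members of $\K$ have certificates.

Conversely, every $\A\in\K$ whose universe is a cardinal has one. Define $T$ and $U$ by (C2). Then $\rho(\A)=|U|$, so there is a witness $y$ with $\rho(y)\le F(|U|)$. Let $M$ be the closure of $\trcl(\{\A,y\})$ under $\oplus$. It is transitive and contains all its finite subsets, so $T,U\subseteq M$. It has size at most $F(|U|)$, so $(*)$ supplies $\bar P$.

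\medskip\noindent\textbf{Step 2: apply symbiosis.}
Let $\sigma$ be the finite vocabulary of certificates, and let $\C$ be the class of their isomorphic copies. Every extensional well-founded $\sigma$-structure has a unique transitive collapse. Hence:
\begin{itemize}
\item $X\in\C$ if and only if $X$ has a transitive collapse satisfying (C1)--(C4);
\item $X\notin\C$ if and only if $X$ is not an extensional well-founded $\sigma$-structure, or $X$ has a transitive collapse violating one of (C1)--(C4).
\end{itemize}
The collapse and the collapsing map have hereditary size at most $\rho(X)$. Condition (C4) is $\Delta_0(R)$. All the other clauses are $\Delta_1$ without $R$, so by L\'evy's theorem they need only witnesses of hereditary size at most $\rho(X)$. Thus $\C$ is $\Delta_1^{\id}(R)$. By (S2), it is a bounded projection of an $\cL$-sentence $\theta$.

\medskip\noindent\textbf{Step 3: enlarge.}
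Let $\A\in\K$ have size at least $\kappa$, and let $\lambda$ be an infinite cardinal. We may assume that the universe of $\A$ is a cardinal. Take a certificate $\M$ for $\A$ and expand it to a model $\M^+$ of $\theta$. This model has size at least $\kappa$.

By $(*)$, certificates for structures of size less than $\lambda$ have size at most $F(\lambda)$, so they fall into a set of isomorphism types. As the projection is bounded, all their expansions to models of $\theta$ are smaller than a single cardinal $\nu$.

By $(\mathrm L_\kappa)$, extend $\M^+$ to a model of $\theta$ of size at least $\nu$. Its $\sigma$-reduct is isomorphic to a certificate $\N$ for some $\B\in\K$, and $|\B|\ge\lambda$ by the choice of $\nu$. The inclusion followed by this isomorphism is an embedding $j:\M\to\N$ of $\sigma$-structures.

\medskip\noindent\textbf{Step 4: elementarity.}
Since $j$ preserves $\emptyset$ and $\oplus$, we have
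\[
j(\{u_1,\dots,u_n\})=\{j(u_1),\dots,j(u_n)\}.
\]
So $j$ commutes with forming finite tuples and fixes $V_\omega$ pointwise. In particular, it fixes every formula. Since $j$ also preserves $T$,
\[
\A\models\varphi(\bar x)
\;\Longrightarrow\;\langle\varphi,\bar x\rangle\in T^\M
\;\Longrightarrow\;\langle\varphi,j(\bar x)\rangle\in T^\N
\;\Longrightarrow\;\B\models\varphi(j(\bar x)).
\]
Applied to the formulas $v=v$, this shows that $j$ maps each sort of $\A$ into the same sort of $\B$. Applied to all formulas, it shows that this map is elementary. This proves $(\mathrm R_\kappa)$.

\subsection*{$(\mathrm R_\kappa)$ implies $(\mathrm L_\kappa)$}

This direction is routine, as in \cite{GKV}. Let $\A\models\varphi$ have size at least $\kappa$, and let $\sigma$ be a finite vocabulary for $\varphi$. After renaming, $\sigma\in V_\omega$. If $\A$ has a sort outside $\sigma$, simply enlarge that sort. Otherwise it suffices to extend $\A\res\sigma$, because the other symbols can be interpreted arbitrarily on new tuples.

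The sentence $\varphi$ is $\Delta_0$-definable from $\sigma\in V_\omega$. So it is $\Sigma_1$-definable without parameters, and hereditarily countable by L\'evy's theorem. By (S1), the $\sigma$-structures satisfying $\varphi$ therefore form a $\Sigma_1^F(R)$ class. By $(\mathrm R_\kappa)$, the structure $\A\res\sigma$ embeds into arbitrarily large members of this class. Passing to isomorphic copies makes the embeddings inclusions. This completes the proof of Theorem~\ref{main}.\qed

\appendix
\section{Uncountable vocabularies}

Nothing above depends on this appendix. Its purpose is to show how far the statement extends.

\begin{proposition}\label{small}
If $(\mathrm R_\kappa)$ holds, then it also holds for classes in any vocabulary $\tau$ such that no cardinal $\le\rho(\tau)$ is measurable.
\end{proposition}

\begin{proof}
Let $\K$ be such a class, given by $\psi$ and $F$. Let $\K'$ consist of the copies of structures $(M,\in,a,y)$ such that $M$ is transitive, $\psi(a,y)$ holds, the universe of $a$ is an ordinal, and $|M|\le2^{F(\rho(a))}$. The last condition is $\Sigma_1$: by $(*)$, it says that $M$ injects into the power set of a model of $\chi$ with $U=\omega\cup\trcl(a)$. So $\K'$ is $\Sigma_1^\id(R)$, as in Step 2, and its vocabulary is finite.

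Let $\A\in\K$ have as its universe a cardinal $\ge\kappa$. Put $\nu=F(\rho(\A))$ and take a witness $y\in H_{\nu^+}$. Applying $(\mathrm R_\kappa)$ to $\K'$ gives elementary embeddings
\[
j:(H_{\nu^+},\in,\A,y)\to(N,\in,\B,z)
\]
with $\B\in\K$ and with $N$ transitive and arbitrarily large. Since $|N|\le 2^{F(|\B|+\rho(\tau))}$, the structure $\B$ can be made arbitrarily large.

If $j$ moved an ordinal $\le\rho(\tau)$, the least such $\alpha$ would be measurable, by the ultrafilter $\{X\subseteq\alpha:\alpha\in j(X)\}$. So $j$ moves none, and hence $j(x)=j[x]$ whenever $|x|\le\rho(\tau)$. By $\in$-induction, $j$ fixes every $x$ with $\rho(x)\le\rho(\tau)$, including every $\tau$-formula. As satisfaction is absolute, $j$ embeds $\A$ elementarily into $\B$.
\end{proof}

\begin{theorem}\label{counter}
Suppose that ZFC is consistent with GCH and a measurable cardinal $\mu$ having $\mu$ measurable cardinals above it. Then it is consistent that some logic $\cL$ and $\Pi_1$ predicate $R$ satisfy the hypotheses of Theorem~\ref{main} and $\ULST_\infty(\cL)$ exists, but $(\mathrm R_\kappa)$ fails for every $\kappa$ when all $\Sigma_1^F(R)$-definable vocabularies are admitted.
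\end{theorem}

\begin{proof}
We use standard facts on Easton iterations and lifting embeddings; see \cite{Cum}. The method of destroying and resurrecting measurability goes back to Kunen \cite{Kun}.

Cutting off the universe if necessary, assume that the measurable cardinals above $\mu$ are exactly $\delta_\xi$ for $\xi<\mu$, in increasing order. Put $\delta=\sup_\xi\delta_\xi$ and $\lambda=\mu^{++}$. We first build a forcing extension $V$ in which:
\begin{itemize}
\item[(a)] GCH fails exactly at $\lambda$, and $2^\lambda=\lambda^{++}$;
\item[(b)] no cardinal above $\mu$ is measurable;
\item[(c)] for each cardinal $\zeta$ there is an elementary $j:V\to N$, with $N\subseteq V$ transitive, that fixes $\lambda,\lambda^+,\lambda^{++}$ and has $j(\delta)\ge\zeta$.
\end{itemize}

\emph{Preparation.}
Force with $\Add(\lambda,\lambda^{++})$ to obtain $W_1$. By L\'evy--Solovay, the measurable cardinals above $\mu$ are unchanged. Let $W=W_1[G]$ be the extension by the Easton-support iteration that adds a Cohen subset to each non-measurable inaccessible in $(\mu,\delta)$. Cardinals are preserved, $\mu$ remains measurable, and (a) holds in $W$.

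Property (b) also holds in $W$. By Hamkins's theorem \cite{Ham}, nontrivial forcing of size less than $\gamma$ followed by $\gamma^+$-closed forcing creates no measurable cardinals above $\gamma$. Taking $\gamma=\lambda^{+3}$, we need only consider $\alpha=\delta_\xi$. Suppose that $i:W\to W_1'[i(G)]$ is an ultrapower embedding with critical point $\alpha$. Then $\alpha$ is none of the $i(\delta_\eta)$, so $i(G)$ provides a set $c\subseteq\alpha$ that is Cohen generic over $W_1'[G\res\alpha]$. The original iteration is $\alpha^+$-closed from stage $\alpha$ on, so $c\in W_1[G\res\alpha]$, with a name $\dot c\subseteq V_\alpha$ in $W_1$. But $\dot c=i(\dot c)\cap V_\alpha\in W_1'$, so $c\in W_1'[G\res\alpha]$, a contradiction.

On the other hand, $\alpha=\delta_\xi$ is measurable in $W[c]$ whenever $c$ is $\Add(\alpha,1)$-generic over $W$. To see this, lift a normal ultrapower embedding $i$ of $W_1$ inside $W_1[G\res\alpha][c]$, using $c$ at stage $\alpha$. The remaining stages below $i(\alpha)$, followed by $\Add(i(\alpha),1)$ below the condition $c$, are $\alpha^+$-closed and have only $\alpha^+$ dense sets to meet. So the required generic exists there. By Easton's lemma, the rest of $G$ adds no subsets of $\alpha$ to this model.

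\medskip
\emph{The final model.}
In $W$, let $j_D:W\to M$ be the ultrapower by a normal measure $D$ on $\mu$. It fixes $\lambda,\lambda^+,\lambda^{++}$, because these are regular cardinals above $\mu$ closed under $\beta\mapsto|\beta|^\mu$. Put
\[
\delta^*=[\xi\mapsto\delta_\xi]_D,\qquad
\Q=\Add(\delta^*,1)^M\cong\prod_{\xi<\mu}\Add(\delta_\xi,1)\big/D .
\]
Note that $\delta\le\delta^*<j_D(\delta)$. Let $V=W[g]$, where $g$ is $\Q$-generic over $W$.

For each $\eta<\mu$, the forcing $\Q$ is a projection of the $\delta_\eta$-closed full product $\prod_{\xi\ge\eta}\Add(\delta_\xi,1)$. So it adds no sequences of ordinals of length less than $\delta$ and, as $\delta$ is singular, none of length $\delta$. Also $|\Q|\le\delta^+$. Hence cardinals, (a) and (b) are preserved.

By \L o\'s's theorem, $\delta^*$ is measurable in $M[g]$. Iterating a normal measure there gives an embedding $k$ of $M[g]$ with critical point $\delta^*$ and $k(\delta^*)\ge\zeta$. Let $N_0=\bigcup_\beta k(V_\beta^M)$ and $j=k\circ j_D:W\to N_0$. For (c), it remains to lift $j$ to $W[g]$.

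Every $x\in N_0$ has the form $k(f)(s)$ for some $f:[\delta^*]^n\to M$ in $M[g]$. Since $|\Q|^M=\delta^*$, the range of $f$ is covered by a set $[\xi\mapsto Z_\xi]_D$ with $|Z_\xi|\le\delta_\xi$. Thus $x\in j(Y)$, where $Y=\bigcup_\xi Z_\xi\in W$ has size at most $\delta$. By distributivity, some $p\in g$ lies in every dense open subset of $\Q$ that belongs to $Y$. So if $x$ is dense open in $j(\Q)$, then $j(p)\in x$. Therefore $j[g]$ generates an $N_0$-generic filter, and $j$ lifts.

\medskip
\emph{The predicate and the logic.}
Work in $V$. Let $R(x)$ say that $x=\langle\alpha,\beta,\gamma,f\rangle$, where $\alpha<\beta<\gamma$ are infinite cardinals and $f$ is an injective $\gamma$-sequence of subsets of $\alpha$. This is $\Pi_1$. By (a), $R$ has instances, and in all of them $(\alpha,\beta,\gamma)=(\lambda,\lambda^+,\lambda^{++})$. The same is true in each $N$ from (c), so $N$ computes $R$ correctly.

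Let $\cL$ be first-order logic with the Lindstr\"om quantifier for the class of copies of structures $(S,\in,R\cap S)$ with $S$ transitive. It has $\Delta_0$-definable syntax and dependence number $\omega$. The class defining the quantifier is $\Delta_1^\id(R)$, as in Step 2. This gives (S1) with $F=\id$: a witness is the table of truth values of subformulas under all assignments, together with a witness for each evaluation of the new quantifier.

For (S2), let $\K$ be an isomorphism-closed $\Sigma_1^F(R)$ class in a finite vocabulary. Add a sort, and use the new quantifier to make it a copy of some $(S,\in,R\cap S)$. With extra symbols, a first-order sentence can then say that this sort carries a certificate, with $T$ omitted, for a copy of the given structure. By Step 1 and $(*)$, the class $\K$ is a bounded projection of the resulting sentence.

\medskip
\emph{$(\mathrm L_\delta)$ holds.}
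As in Section~\ref{proof}, it suffices to consider finite vocabularies. Let $\A\models\varphi$ have size at least $\delta$, and take $j$ from (c). Then $\A$ embeds into $j(\A)$, which has size at least $\zeta$. Moreover, $j(\A)\models\varphi$ holds in $N$, and hence in $V$, because satisfaction is $\Sigma_1(R)$.

\medskip
\emph{Reflection fails.}
Let $\tau$ have a binary relation and constants $c_\alpha$ for $\alpha<\lambda$. Let $\K$ consist of the copies of structures $(S,\in,\alpha)_{\alpha<\lambda}$ with $S\supseteq\lambda$ transitive. Any instance of $R$ identifies $\lambda$ and has hereditary size $2^\lambda$. So $\{\tau\}$ and $\K$ are $\Sigma_1^F(R)$ for $F(\nu)=2^\nu$. This function is definably bounding, by the sentence saying that distinct elements of $Y$ code distinct subsets of $X$.

For $\kappa\ge\lambda$, suppose that $e$ embeds $(H_{\kappa^+},\in,\alpha)_{\alpha<\lambda}$ elementarily into a transitive member of $\K$ of size greater than $2^\kappa$. The target is contained in $H_{|e(\kappa)|^+}$, so $e(\kappa)>\kappa$. The critical point of $e$ is then a measurable cardinal $\ge\lambda$, contradicting (b).
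\end{proof}

\end{document}
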